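\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsfonts,amsmath}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\ord}{{\rm ord}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cO}{{\cal O}}
\title{Discriminating terms in binary recurrences: beyond the sequences of Salajan and Browkin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent The discriminator $D(n)$ of a sequence is the least modulus that keeps its first $n$ terms apart. Moree and Zumalac\'arregui determined it for $(3^j-5(-1)^j)/4$. A simple description is expected for every binary recurrence with $D(2^e)=2^e$ for all $e$. We give one, for all large $n$, whenever the characteristic roots are multiplicatively dependent and their product is not $1$. We also treat independent roots. For integer roots, and for Lucas sequences, the description holds for a positive proportion of all $n$, and under a congruence condition it holds for all large $n$.
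\end{abstract}

\section{Introduction}
Let $w_0,w_1,\ldots$ be distinct integers. The discriminator $D(n)$ is the least $m\ge1$ for which $w_0,\ldots,w_{n-1}$ lie in $n$ different residue classes modulo $m$. The notion goes back to Arnold, Benkoski and McCabe \cite{ABM}. We study it for binary recurrences
$$w_{j+2}=Pw_{j+1}+Qw_j.$$

Moree and Zumalac\'arregui \cite{MZ} proved Salajan's conjecture that the sequence $(3^j-5(-1)^j)/4$, $j\ge1$, has $D(n)=\min\{2^e,5^f\}$, where $e$ and $f$ are minimal with $2^e\ge n$ and $5^f\ge5n/4$. Ciolan and Moree \cite{CM} settled Browkin's generalization, in which $5$ is replaced by $(-1)^{(q-1)/2}q$ with $q\ge5$ prime. Lucas sequences with $Q=-1$ were treated in \cite{FLM,FeLM}, and some sequences with characteristic root $1$ in \cite{HS}. In all these cases $D(2^e)=2^e$ for every $e$. De Clercq et al.\ \cite{dC} showed that this property is equivalent with
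$$P\equiv2\pmod4,\qquad Q\equiv3\pmod4,\qquad w_0+w_1\text{ odd}.$$
We call such sequences {\it admissible}. In \cite{dC,FeLM} the expectation is expressed that each of them has a simple discriminator.

Our first result covers all admissible sequences having $-1$ as a simple root. `Large' always means larger than a bound depending only on the sequence.

\begin{Thm}\label{T1}
Let $\alpha\equiv3\pmod4$ with $\alpha\ne-1$. Let $a,b$ be odd integers with $\alpha+1\mid a+b$, and put $w_j=(a\alpha^j+b(-1)^j)/(\alpha+1)$.\\
{\rm 1)} Suppose that every odd prime factor of $\alpha+1$ divides $a$. Then for every $n>2048$ the discriminator $D(n)$ is the least of the following numbers:
\begin{itemize}
\item the powers $2^e\ge n$;
\item the powers $p^k$ with $\varphi(p^k)\ge n$, where $p\ge5$ is a prime dividing $b$ but not $a$, and $\alpha$ is a primitive root modulo $p^k$;
\item if $3\nmid\alpha(w_1-w_0)$ and $9\nmid a(\alpha-1)$, the powers $3^k$ with $\varphi(3^k)\ge n$.
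\end{itemize}
{\rm 2)} Otherwise, for large $n$, $D(n)$ is the least even $m\ge n$ that is coprime to $a$ and composed of prime factors of $\alpha+1$.
\end{Thm}
The Salajan sequence is the case $(\alpha,a,b)=(3,3,5)$, and the Browkin sequences have $\alpha=a=3$ and $|b|$ prime. The bound $2048$ does not depend on the sequence. Some bound is needed, since by \cite{CM} infinitely many Browkin sequences have $D(5)=7$.

For a general admissible sequence put
$$\lambda=P/2,\qquad E=\lambda^2+Q,\qquad A=w_1-\lambda w_0.$$
The characteristic roots are $\alpha,\beta=\lambda\pm\sqrt E$.

\begin{Def}
A prime $q$ is linear if $q\mid E$ and $q\nmid QA$. An integer $m\ge1$ is linear if all its prime factors are, and if moreover $9\nmid m$ in case $E\equiv6\pmod9$. Let $\cA$ be the set of linear $m$ dividing $\lambda^m-1$. For $m\in\cA$ put $\rho(m)=m$.
\end{Def}
\begin{Def}
Let the roots be integers. A non-linear prime $p\nmid Q$ is permuting if $w_0,\ldots,w_{p-2}$ are distinct modulo $p$. Let $\cB$ be the set of numbers $sp^k$, $k\ge1$, such that
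\begin{itemize}
\item $p$ is permuting and, if $k\ge2$, then $p^2\nmid w_{i+p-1}-w_i$ for $0\le i\le p-2$;
\item $s$ is linear, is coprime to $p-1$, and divides $\lambda^{s\varphi(p^k)}-1$.
\end{itemize}
Put $\rho(sp^k)=s\varphi(p^k)$. If the roots are not integers, put $\cB=\emptyset$.
\end{Def}
The set $\cA$ contains all powers of $2$. The formula we are after is
\begin{equation}\label{F}
D(n)=\min\{m\in\cA\cup\cB:\rho(m)\ge n\}.
\end{equation}

\begin{Thm}\label{T2}
Let $w$ be admissible with $Q\ne-1$. If the roots are multiplicatively dependent, then (\ref{F}) holds for all large $n$.
\end{Thm}
\begin{Thm}\label{T3}
Let $w$ be admissible with $Q\ne-1$. Suppose that the roots are integers or that $(w_0,w_1)=(0,1)$. There is an $\varepsilon>0$ such that (\ref{F}) holds for every large $n$ for which $[n,(1+\varepsilon)n]$ meets $\cA$. In particular, (\ref{F}) holds for a positive proportion of all $n$. If $\cA$ contains a multiple of the square of an odd prime, then (\ref{F}) holds for all large $n$.
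\end{Thm}
The last condition is met, for instance, as soon as $5\mid E$ and $5\nmid QA$. To our knowledge no discriminator of a recurrence with independent roots had been determined before. The next result shows that permuting primes are rare.

\begin{Prop}\label{rare}
Let the roots be integers different from $1$, and $Q\ne-1$. Every large permuting prime $p$ satisfies $\ord_p(\alpha/\beta)<\sqrt p+1$. If the roots are multiplicatively dependent, or if $w_0=0$, there are only finitely many permuting primes.
\end{Prop}
\begin{cor}\label{simple}
In Theorem \ref{T3}, suppose that $\cA$ contains a multiple of the square of an odd prime and that there are only finitely many permuting primes. Then $D(n)=\min\{m\in\cA:m\ge n\}$ for all large $n$.
\end{cor}
Table 1 lists some examples, valid for large $n$.\\

\centerline{\bf TABLE 1}
\begin{center}
\begin{tabular}{|c|c|}
\hline
$w_j$ & $D(n)$ is the least of\\ \hline
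$(3^j+35(-1)^j)/4$ & $2^e\ge n$, $5^f\ge5n/4$, $7^g\ge7n/6$\\ \hline
$(7^j+7(-1)^j)/8$ & $2^e\ge n$, $3^f\ge3n/2$\\ \hline
$j\,3^{j-1}$ & $m\ge n$ with $m\mid3^m-1$\\ \hline
$(19^j-7^j)/12$ & $2^e3^f\ge n$\\ \hline
$w_0=0$, $w_1=1$, $P=2$, $Q=19$ & $2^e5^f\ge n$\\ \hline
\end{tabular}
\end{center}
We do not establish the expectation of \cite{dC} in full. What remains open is described in the appendix.

\section{Strategy of the proofs}
As in \cite{MZ}, the {\it incongruence index} $\iota(m)$ is the largest $n$ for which $w_0,\ldots,w_{n-1}$ are distinct modulo $m$. We first show that $\iota(m)=\rho(m)$ on $\cA\cup\cB$. It remains to prove that $D(n)$ lies in this set. The powers of $2$ force $\iota(m)>m/2$ for every value $m$ of $D$, which is also the starting point of \cite{MZ}. If $\cA$ has an element just above $n$, then $\iota(m)$ must even be close to $m$ for $m=D(n)$. This observation is taken from \cite{FLM}.

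For integer roots, a pigeonhole argument in the spirit of the lifting lemma of \cite{MZ} leaves two types of unwanted moduli. Those of the first type are composed of linear primes, and we remove them by moving a coincidence between two terms along a $q$-adic curve. Those of the second type have one big prime factor. For dependent roots we remove them by a version of the character sum argument of \cite{MZ}. For independent roots the corresponding sums are out of reach of Weil's bound. We use instead a counting argument, based on the fact that nearly every difference of indices produces a coincidence somewhere.

\section{Preparations for the proofs}
From now on $w$ is admissible. Thus $\lambda$ and $A$ are odd, $4\mid E$, and $2$ is linear. A pair $(i,h)$ with $i\ge0$ and $h\ge1$ is a {\it collision} modulo $m$, with {\it gap} $h$, if $w_{i+h}\equiv w_i\pmod m$. It gives $\iota(m)\le i+h$.

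Put $a=w_1-\beta w_0$ and $b=\alpha w_0-w_1$. Then $ab=Ew_0^2-A^2$ is an odd integer, and $(\alpha-\beta)w_j=a\alpha^j+b\beta^j$. Hence
\begin{equation}\label{diff}
(\alpha-\beta)(w_{i+h}-w_i)=a\alpha^i(\alpha^h-1)+b\beta^i(\beta^h-1).
\end{equation}
If $E\ne0$, then $\alpha/\beta$ is not a root of unity. Otherwise $-P^2/Q=2+\alpha/\beta+\beta/\alpha$ would lie in $\{0,1,2,3\}$, whereas $\nu_2(P^2/Q)=2$.

If $Q\ne-1$, then $|Q|>1$. For irrational roots a relation $\alpha^u\beta^v=1$ then gives $u=-v$ on taking norms, and so $u=v=0$. Thus dependent roots are integers. After ordering them, either $E=0$, or $\beta=\pm1$, or $|\alpha|=\theta^u$ and $|\beta|=\theta^v$ with integers $\theta>1$ and $u>v\ge1$.

Let $\cO=\mathbb Z[X]/(X^2-E)$, let $\delta$ be the class of $X$, and put $\omega=\lambda+\delta$. With $\Lambda(x+y\delta)=xw_0+yA$ we have $w_j=\Lambda(\omega^j)$. In the next two lemmas congruences are read $q$-adically, respectively $p$-adically. The first lemma is close to the classical theory of uniformly distributed recurrences, see Bumby \cite{Bu}.

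\begin{Lem}\label{lin}
Let $q^k$ be a linear prime power and $h\ge1$.\\
{\rm 1)} We have $\lambda^{-i}w_i\equiv\lambda^{-j}w_j\pmod{q^k}$ iff $i\equiv j\pmod{q^k}$.\\
{\rm 2)} If $\ord_q(\lambda)\mid h$, then $(i,h)$ is a collision modulo $q^k$ iff $q^k\mid h$.\\
{\rm 3)} If $\ord_q(\lambda)\nmid h$, then the $i$ for which $(i,h)$ is a collision modulo $q^k$ form one residue class modulo $q^k$.
\end{Lem}
{\it Proof}. Put $\eta=\delta/\lambda$. For $l\ge2$ we have $\binom hl\eta^l=h\binom{h-1}{l-1}\eta^l/l$, and $\lfloor l/2\rfloor\nu_q(E)>\nu_q(l)$ unless $q=l=3$. (For $q=2$ use that $4\mid E$.) Therefore
\begin{equation}\label{eta}
(1+\eta)^h\equiv1+c_hh\eta\pmod{qh},
\end{equation}
where $c_h=1+E/3$ if $q=3$ and $3\mid h$, and $c_h=1$ otherwise. So $f(j)=\lambda^{-j}w_j=\Lambda((1+\eta)^j)$ satisfies
$$f(i+h)-f(i)\equiv c_hhA/\lambda\pmod{qh}.$$
Here $c_h$ is a unit unless $q=3$, $3\mid h$ and $E\equiv6\pmod9$, and in that case $k=1$. Part 1 follows.

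If $\ord_q(\lambda)\mid h$, then $\lambda^h\equiv1\pmod{qh}$. The displayed congruence then also holds for $\lambda^{-i}(w_{i+h}-w_i)$, which gives part 2. Otherwise, the sequence $v_i=w_{i+h}-w_i$ obeys the same recurrence as $w$, and
$$v_1-\lambda v_0=\Lambda(\delta(\omega^h-1))\equiv(\lambda^h-1)A\not\equiv0\pmod q.$$
The proof of part 1 thus applies to $v$, and this gives part 3.\qed

\begin{Lem}\label{nonlin}
{\rm 1)} If $p\mid Q$, then $w_{i+\varphi(p^k)}\equiv w_i\pmod{p^k}$ for $i\ge2k$.\\
{\rm 2)} Let the roots be integers and $p\nmid Q$ a non-linear prime. Then $p\mid w_{i+p-1}-w_i$ and
$$w_{i+(p-1)t}-w_i\equiv t(w_{i+p-1}-w_i)\pmod{p^2t}.$$
In particular, $\varphi(p^k)$ is a period of $w$ modulo $p^k$.
\end{Lem}
{\it Proof}. 1) If $p\mid P$, then $\omega^2\in p\cO$, and so $p^k\mid w_i$ for $i\ge2k$. Otherwise both roots lie in $\mathbb Z_p$ and exactly one of them is a unit. Now apply Euler's theorem.\\
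2) If $p\nmid E$, the first claim is Fermat's theorem. If $p\mid E$, then $p\mid A$ and $w_j\equiv\lambda^jw_0\pmod p$, so it holds again. Let $N$ be the operator $(Nw)_i=w_{i+p-1}-w_i$. Then $(N-x)(N-y)w=0$, where $x=\alpha^{p-1}-1$ and $y=\beta^{p-1}-1$ are multiples of $p$. By induction $p^l$ divides $N^lw$. Now expand $(1+N)^t$. As $p$ is odd, $\binom tlp^l\equiv0\pmod{p^2t}$ for $l\ge2$.\qed

\section{Periodicity and discriminators}
Note that if $s\mid h$, then $s\mid\lambda^h-1$ iff $\ord_q(\lambda)\mid h$ for every prime $q\mid s$.

\begin{Lem}\label{reg}
If $m\in\cA\cup\cB$, then $(i,h)$ is a collision modulo $m$ iff $\rho(m)\mid h$. Hence $\iota(m)=\rho(m)$.
\end{Lem}
{\it Proof}. Write $m=sr$ with $s$ linear, and $r=1$ or $r=p^k$. In the proof of Lemma \ref{nonlin} we saw that $p^2\mid N^2w$. So for $k\ge2$ we have $\nu_p(w_{i+p-1}-w_i)=1$ for every $i$. By that lemma, $(i,h)$ is a collision modulo $r$ iff $\varphi(r)\mid h$. Together with Lemma \ref{lin} this gives the `if' part.

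Conversely, let $(i,h)$ be a collision modulo $m$, and run through the prime powers $q^l\,\|\,s$ with $q$ increasing. The order of $\lambda$ modulo $q$ divides both $s\varphi(r)$ and $q-1$. So it divides $s'\varphi(r)$, where $s'$ is the part of $s$ composed of primes below $q$. By induction it divides $h$, and Lemma \ref{lin} yields $q^l\mid h$.\qed\\

Thus (\ref{F}) holds as soon as $D(n)\in\cA\cup\cB$. Comparing with the powers of $2$ we obtain the following.
\begin{cor}\label{half}
Let $2^{e-1}<n\le2^e$ and $m=D(n)$. Either $m=2^e$, or $m<2^e$ and $\iota(m)\ge n\ge(m+3)/2$.
\end{cor}

\begin{Lem}\label{clos}
Let $m=sr$ with $s$ linear and $(s,r)=1$. Suppose that $g$ is a period of $w$ modulo $r$ from the index $i_0$ on. There is a factorization $s=s_1s_2$ into coprime parts such that, with $h=\lcm(g,s_1)$, a prime $q\mid s$ divides $s_1$ iff $\ord_q(\lambda)\mid h$. The pair $(i,h)$ is a collision modulo $m$ for all $i\ge i_0$ in some residue class modulo $s_2$. Consequently
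$$\iota(m)\le i_0+s_2-1+h\le i_0+sg.$$
\end{Lem}
{\it Proof}. Start with $s_1=1$. As long as some prime $q\mid s/s_1$ has $\ord_q(\lambda)\mid\lcm(g,s_1)$, move the full power of $q$ into $s_1$. Then apply Lemma \ref{lin} and the Chinese remainder theorem.\qed

\section{Non-values of $D(n)$}
In this section $Q\ne-1$.

\subsection{Reduction to two types of moduli}
For integer roots, we call a non-linear prime $p\nmid Q$ {\it exceptional} if it is not permuting although $\iota(p)>p/2$.

\begin{Prop}\label{red}
Suppose that the roots are integers or that $m$ is linear. Let $(m,Q)=1$, $\iota(m)\ge(m+3)/2$ and $m\notin\cA\cup\cB$. Then $m$ is of one of the following types.\\
{\rm I.} $m>1$ is linear and coprime to $\lambda-1$.\\
{\rm II.} $m=sp$ with $p$ exceptional and $s<p$ odd and linear. Moreover, $s=1$ or $\iota(m)<2m/3$.
\end{Prop}
{\it Proof}. Write $m=sr$, where $r$ collects the non-linear prime factors. Apply Lemma \ref{clos} with $i_0=0$ and with $g$ the least common multiple of the numbers $\varphi(p^k)$, $p^k\,\|\,r$. Note that $h\le m/s_2$. If $1<s_2<m$, we get $\iota(m)\le s_2-1+m/s_2\le m/2+1$, contrary to assumption. If $s_2=m>1$, then $h=1$ and $m$ is of type I.

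So let $s_2=1$. Then $\lcm(g,s)>m/2$, and $r>1$ because $m\notin\cA$. Since each $\varphi(p^k)$ is even, it follows that $r=p^k$ and $(s,p-1)=1$. Further, $s\mid\lambda^{s\varphi(p^k)}-1$.

The number $M=m/p$ is odd. Call a residue class modulo $p-1$ {\it heavy} if it contains at least $(M+1)/2$ indices below $\iota(m)$. On each class $w$ is constant modulo $p$. A residue modulo $p$ has only $M$ lifts modulo $m$, so two heavy classes give different residues modulo $p$. Since
$$\iota(m)\ge\frac{pM+3}2=(p-1)\frac{M-1}2+\frac{p+M+2}2,$$
the class of every $i$ with $0\le i<(p+M+2)/2$ is heavy.

If $k\ge2$, then $M\ge p$. So all classes are heavy and $p$ is permuting. If $p^2$ divided $w_{i+p-1}-w_i$, then by Lemma \ref{nonlin} the sequence would be constant modulo $p^2$ on the class of $i$. This gives $(M+1)/2\le M/p$, which is false. Thus $m\in\cB$, contrary to assumption.

Hence $k=1$, $M=s$ and $p$ is not permuting. So $p-1>\iota(p)\ge(p+s+2)/2$, which shows that $p$ is exceptional and $s<p$. Finally, if $s\ge3$ and $\iota(m)\ge2m/3$, then $\iota(m)\ge(p-1)(s+1)/2$. All classes would then be heavy and $p$ would be permuting.\qed

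\subsection{$D(n)$ is not a large modulus of type I}
\begin{Lem}\label{padic}
Let $E\ne0$. Let $S$ be a finite set of odd primes not dividing $Q(1-P-Q)$, and let $L\ge1$ satisfy $\omega^L\equiv1\pmod q$ for all $q\in S$. Consider the integers $m$ composed of primes of $S$ such that every positive $h\equiv1\pmod L$ is the gap of a collision modulo $m$. All but finitely many of them satisfy $\iota(m)\le m/2$.
\end{Lem}
{\it Proof}. It suffices to fix $q\in S$ and to prove the inequality when $k=\nu_q(m)$ is large. Note that $Lm'$ is a period modulo $m'$ for every $m'$ composed of primes of $S$.

We work in $\mathbb Q_q(\sqrt E)$ and put $\mu=\log(\alpha^L)$ and $\mu'=\log(\beta^L)$. These differ, as $\alpha/\beta$ is not a root of unity. For $x\in\mathbb Z_q$ and $h=1+Lx$ write $\alpha^h=\alpha\exp(\mu x)$ and $\beta^h=\beta\exp(\mu'x)$. Since $(\alpha-1)(\beta-1)=1-P-Q$, both $\alpha^h-1$ and $\beta^h-1$ are units. Thus
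$$\sigma(x)=\frac1{\mu-\mu'}\Big(\frac{\mu'\beta^h}{\beta^h-1}-\frac{\mu\alpha^h}{\alpha^h-1}\Big)$$
is given by a power series converging on $\mathbb Z_q$. Being symmetric in the roots, it has coefficients in $\mathbb Q_q$.

We claim that $\sigma$ is not constant. Otherwise there is a constant $C$ with
$$\mu'(\alpha^h-1)-\mu(\beta^h-1)=C(\alpha^h-1)(\beta^h-1)$$
for all $h\equiv1\pmod L$. If $\mu\mu'\ne0$, then $1,\alpha^L,\beta^L,(\alpha\beta)^L$ are distinct, because $|Q|>1$. Comparing coefficients gives $C=0$ and then $\mu=\mu'=0$, a contradiction. If, say, $\mu'=0$, then $\mu/(\alpha^h-1)$ would be constant, which is absurd.

By the inverse function theorem the image of $\sigma$ therefore contains a ball. So it contains a fraction $c/c'$ of positive integers with $c\ge10Lc'$. Fix $l$ with $q^l\ge4Lc$. Then fix an integer $x\ge0$ with
$$c-c'\sigma(x)\equiv0\pmod{q^l(\alpha-\beta)},$$
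and put $h=1+Lx$. None of these choices depends on $m$.

Let $(i,h)$ be a collision modulo $m$, and let $y=um/q^l$ with an integer $u\ge0$. We show that $(i+Lcy,h+Lc'y)$ is also a collision modulo $m$. Modulo $m/q^k$ this follows from periodicity. On passing to the new pair, the two terms on the right of (\ref{diff}) are multiplied by
$$1+y\mu\Big(c+\frac{c'\alpha^h}{\alpha^h-1}\Big)\quad\text{and}\quad1+y\mu'\Big(c+\frac{c'\beta^h}{\beta^h-1}\Big),$$
up to multiples of $y^2$. These factors differ by $y(\mu-\mu')(c-c'\sigma(x))$. For large $k$, both this difference and $y^2$ are divisible by $q^k(\alpha-\beta)$. So the new pair is a collision modulo $q^k$ as well.

As $u$ grows, the first coordinate advances in steps of $Lcm/q^l\le m/4$. For some $u\le q^l/c+1$ it is therefore less than $m/4$ after reduction modulo the period $Lm$. The gap is then at most $h+Lc'm/c+Lc'm/q^l\le h+m/5$. Hence $\iota(m)\le m/4+m/5+h\le m/2$.\qed

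\begin{cor}\label{typeI}
If $E\ne0$, only finitely many $m$ of type I satisfy $\iota(m)>m/2$.
\end{cor}
{\it Proof}. Let $S$ be the finite set of linear primes not dividing $\lambda-1$. For $q\in S$ we have $1-P-Q\equiv(1-\lambda)^2\not\equiv0\pmod q$. If $h\equiv1\pmod L$, then $\ord_q(\lambda)\nmid h$, and part 3 of Lemma \ref{lin} supplies the collisions.\qed

\begin{Lem}\label{double}
If $E=0$, there is a $c<1$ such that $\iota(m)\le cm+O(1)$ for all $m$ of type I.
\end{Lem}
{\it Proof}. Here $|\lambda|\ge3$ and $w_j=\lambda^{j-1}(\lambda w_0+jA)$. If $(\lambda^h-1,m)=1$, then $(i,h)$ is a collision iff $i\equiv x_h\pmod m$, where
$$x_h=-\lambda w_0/A-h-h/(\lambda^h-1).$$
For large $h$ this is not an integer. Fix odd primes $h_1<h_2<2h_1$ for which neither $x_{h_1}$ nor $x_{h_2}$ is an integer.

Suppose that $(\lambda^h-1,m)=1$ for $h=h_1$ or $h=h_2$. Write $x_h=x/y$ in lowest terms, with $y\ge2$. For $m>|x|$ the congruence has a solution $i=(x+um)/y$ with $1\le u\le y-1$, and we are done.

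Otherwise $m$ has prime factors $q_1,q_2$ with $\ord_{q_j}(\lambda)=h_j$. Apply Lemma \ref{clos} with $r=1$ and $g=h_2$. Then $q_2\mid s_1$. Modulo the least prime factor of $s_1$, the order of $\lambda$ exceeds $1$ and is coprime to $s_1$, so it equals $h_2$. Thus all prime factors of $s_1$ exceed $h_2$, and so $q_1\mid s_2$. Hence $2h_1+1\le s_2\le m/3$, and
$$\iota(m)\le s_2+\frac{h_2m}{s_2}\le\max\Big(\frac{h_2}{2h_1+1},\frac13\Big)m+O(1).$$\qed

\subsection{Big primes in case of dependent roots}
We use Weil's bound \cite[Theorem 5.41]{LN} in the following form. Let $\chi$ be a multiplicative character of $\mathbb F_p$ of order $d>1$. Let $F\in\mathbb F_p[z]$ have $\kappa$ distinct roots in $\overline{\mathbb F}_p$, not all of multiplicity divisible by $d$. Then $|\sum_z\chi(F(z))|\le(\kappa-1)\sqrt p$.

\begin{Lem}\label{weil}
Let $R\in\mathbb F_p(z)$ have $\kappa$ distinct zeros and poles in $\overline{\mathbb F}_p^*$, at least one of them simple. Let $X,Y\subseteq\mathbb F_p^*$ both have $H$ elements. If
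$$H^2(p-1-\kappa)>\kappa\sqrt p\,(p-1)^2,$$
then $R(xx')=yy'$ has a solution with $x,x'\in X$ and $y,y'\in Y$.
\end{Lem}
{\it Proof}. Put $\widehat X(\psi)=\sum_{x\in X}\overline\psi(x)$, and likewise for $Y$. The number of solutions is
$$\frac1{(p-1)^2}\sum_{\psi,\chi}\widehat X(\psi)^2\,\widehat Y(\chi)^2\sum_z\psi(z)\chi(R(z)).$$
Here $\psi,\chi$ run over the characters of $\mathbb F_p^*$, and $z$ over the elements of $\mathbb F_p^*$ that are not zeros or poles of $R$. The pair of trivial characters contributes at least $H^4(p-1-\kappa)/(p-1)^2$.

For every other pair the inner sum is at most $\kappa\sqrt p$ in absolute value. This is clear if $\chi$ is trivial. Otherwise write both characters as powers of one of order $p-1$, and apply Weil's bound to a polynomial with at most $\kappa+1$ roots. Since $\sum_\psi|\widehat X(\psi)|^2=(p-1)H$, these pairs contribute at most $\kappa\sqrt pH^2$ in absolute value.\qed

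\begin{Lem}\label{dep}
Let the roots be multiplicatively dependent.\\
{\rm 1)} If $\beta=-1$, $p\nmid ab\alpha(\alpha+1)$ and $\iota(p)\ge4H$, then $H^2\le(p+1)\sqrt p$.\\
{\rm 2)} If $E\ne0$ and no root equals $1$, then $\iota(p)\le p/2$ for all large primes $p$.\\
{\rm 3)} There are only finitely many exceptional primes.
\end{Lem}
{\it Proof}. 1) We have $w_{2i}\equiv w_{2j+1}\pmod p$ iff $\alpha^{2j}=R(\alpha^{2i})$ in $\mathbb F_p$, where $R(z)=(az+2b)/(a\alpha)$. The set $X=Y=\{\alpha^{2j}:0\le j<H\}$ has $H$ elements, and by assumption $R(xx')=yy'$ has no solution. Apply Lemma \ref{weil} with $\kappa=1$, noting that $(p-1)^2\le(p-2)(p+1)$.\\
2) For $\beta=-1$ take $H=\lfloor p/8\rfloor$ in part 1. Otherwise $\alpha^2=\vartheta^u$ and $\beta^2=\vartheta^v$ with $\vartheta$ an integer and $u>v\ge1$. Suppose that $p$ is large and $\iota(p)>p/2$. Then $\ord_p(\vartheta)>p/4$. With $H=\lfloor p/(16u)\rfloor$, the sets
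$$X=\{\vartheta^j:1\le j\le H\},\qquad Y=\{\vartheta^{(u-v)j}:1\le j\le H\}$$
thus have $H$ elements. The function $R(z)=-b(z^v-1)/(a(z^u-1))$ has a simple pole at the primitive $u$th roots of unity. Lemma \ref{weil} yields $2\le i,h\le2H$ with $R(\vartheta^h)=\vartheta^{(u-v)i}$. By (\ref{diff}) the pair $(2i,2h)$ is a collision. So $\iota(p)\le8H\le p/2$, a contradiction.\\
3) If $E=0$, there are only finitely many non-linear primes. If $\beta=1$ and $p\nmid Q$, then by (\ref{diff}) it does not depend on $i$ whether $(i,h)$ is a collision modulo $p$. So $\iota(p)$ is the least period, and no prime is exceptional. In the other cases use part 2.\qed

\subsection{Big primes in case of independent roots}
\begin{Lem}\label{count}
Let $v_0,v_1,\ldots$ be residues modulo an integer, and suppose that $v_{j+t}=cv_j$ for all $j$, with $c$ a unit. Suppose that for all but $X$ of the integers $1\le h<t$ there is an $i$ with $v_{i+h}=v_i$. If $n\le t$ and $v_0,\ldots,v_{n-1}$ are distinct, then $n\le0.9t+X+1$.
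\end{Lem}
{\it Proof}. Put $\ell=t-n$, $B=[0,n)$ and $I=[n,t)$. The sequence is injective on $B$ and on $t+B$. For each of the given $h$ we may choose $i\in[0,t)$. The pair $(i,i+h)$ lies neither in $B\times B$ nor in $B\times(t+I)$. By injectivity, each of $B\times I$ and $I\times(t+B)$ contains at most $\ell$ of the pairs. The same holds for $I\times I$ and $I\times(t+I)$, since there $h<\ell$, respectively $h>t-\ell$.

So $G\ge t-1-X-4\ell$ of the pairs have the form $(i,t+j)$ with $i,j\in B$. Among these pairs the $i$ are distinct and so are the $j$. Hence $\sum(i-j)\le G(n-G)$. On the other hand, the numbers $i-j=t-h$ are distinct and positive, so $\sum(i-j)\ge G^2/2$. Therefore $G\le2n/3$, and this gives $10n/3\le3t+X+1$.\qed\\

For $(m,Q)=1$ let $z(m)$ be the order of $\omega$ in the group $(\cO/m\cO)^*/(\mathbb Z/m\mathbb Z)^*$. If $m=p^k$ with $p\nmid EQ$, this group has order $t(p^k)=p^{k-1}(p-(\frac Ep))$. If in addition the roots are integers, then $z(p)=\ord_p(\alpha/\beta)$.

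\begin{Lem}\label{max}
Let $p\nmid abEQ$ and suppose that $z(p^k)=t(p^k)=t$.\\
{\rm 1)} If $\omega^h-1$ is a unit modulo $p$, then $(i,h)$ is a collision modulo $p^k$ for all $i$ in some residue class modulo $t$.\\
{\rm 2)} Suppose that no root is a root of unity, that $p$ is large and that $(s,t)=1$. Then $w_0,w_s,w_{2s},\ldots$ has incongruence index at most $0.95t$ modulo $p^k$.
\end{Lem}
{\it Proof}. 1) The element $\xi=A-w_0\delta$ has norm $-ab$ and satisfies $\Lambda(\xi)=0$. Since $\omega$ generates the group, $\omega^i(\omega^h-1)$ is a scalar multiple of $\xi$ modulo $p^k$ for all $i$ in some class modulo $t$.\\
2) The element $\omega^s$ is a generator too, so part 1 applies to $v_j=w_{sj}$. Also $v_{j+t}\equiv cv_j$ with a unit $c$. Suppose that $\omega^{sh}-1$ is not a unit modulo $p$. If $(\frac Ep)=-1$, this forces $p+1\mid h$. If $(\frac Ep)=1$, it forces $h$ to be a multiple of the order of one of the roots modulo $p$, and these orders tend to infinity with $p$. So Lemma \ref{count} applies with $X=o(t)$, uniformly in $k$ and $s$.\qed

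\begin{Lem}\label{near}
If the roots are multiplicatively independent integers, then every large prime $p$ with $\iota(p)\ge0.96p$ is permuting.
\end{Lem}
{\it Proof}. Suppose that $p$ is not. We read indices modulo $p-1$, which is the least period. Put $t=z(p)$ and $d=(p-1)/t$. By Lemma \ref{max} we have $d\ge2$. The interval $I=[\iota(p),p-1)$ has fewer than $(p-1)/20$ elements, and it contains a member of every pair of distinct indices with $w_i\equiv w_j$. Such a pair exists, and its $d$ translates $(i+ut,j+ut)$ are again such pairs. Hence $d\le2\lceil d/20\rceil$, and so $d=2$.

Call a residue modulo $2t$ {\it central} if it is within $t/10$ of $t$. For a pair as above with $i\in I$ we must have $j+t\in I$. So every non-zero gap is central.

Now $\alpha/\beta$ generates the squares modulo $p$. Since $t$ is not a period, $\alpha$ and $\beta$ are both non-squares. Let $\chi$ be the Legendre symbol and put
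$$\phi(h)=\chi((\alpha^h-1)(\beta^h-1)),\qquad c=\chi(-ab).$$
By (\ref{diff}), a non-zero $h$ is a gap iff $\phi(h)=c$. Thus $\phi(h)\in\{0,-c\}$ for non-central $h$. From $\alpha^t\equiv\beta^t\equiv-1$ we obtain
\begin{equation}\label{dup}
\phi(2h)=\phi(h)\phi(h+t).
\end{equation}
As $p$ is large, $\alpha^2$ and $\beta^2$ have order greater than $3$. So there is an $h$ within $3$ of $t/4$ with $\phi(2h)\ne0$. None of $h$, $h+t$, $2h$ is central, and (\ref{dup}) gives $c=-1$. Thus $\phi(h)\ge0$ for non-central $h$. If $2h$ is central, then $h$ and $h+t$ are not. By (\ref{dup}) it follows that $\phi(h)\ge0$ for all even $h$.

There is a gap $t+h'$ with $|h'|\le t/10$. Here $\phi(t+h')=-1$, and $h'\ne0$ because $\phi(t)=1$. Now (\ref{dup}) gives $\phi(2h')=-\phi(h')$, and so $\phi(h')=0$. Say $\alpha^{h'}\equiv1$. Then $y_0=\beta^{h'}\not\equiv1$ and $h'$ is even. Since $t+h'$ is odd, we have $p\equiv3\pmod4$.

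The group $\Gamma\subset(\mathbb F_p^*)^2$ generated by $(\alpha^2,\beta^2)$ has order $t$ and contains $(1,y_0)$. On it, $\chi(x-1)\chi(y-1)\ge0$. It contains no $(x,1)$ with $x\ne1$. Indeed, it would then contain $(x,y_0)$ and $(x^{-1},y_0)$, whereas $\chi(x^{-1}-1)=-\chi(x-1)$. So the coordinate $y$ runs exactly once through the non-zero squares. For at least $2t/3$ of the elements $(x,y)$ we have $x\ne1$, and then $\chi(y-1)=\chi(x-1)=\chi(yy_0-1)$. Therefore
$$\frac12\sum_{u\in\mathbb F_p^*}\chi((u^2-1)(u^2y_0-1))\ge\frac t3.$$
By Weil's bound the sum is $O(\sqrt p)$, a contradiction.\qed

\subsection{Moduli with $\iota(m)$ close to $m$}
\begin{Prop}\label{close}
Suppose that the roots are integers or that $(w_0,w_1)=(0,1)$. There is an $\varepsilon>0$ such that every large $m$ with $\iota(m)\ge(1-\varepsilon)m$ lies in $\cA\cup\cB$.
\end{Prop}
{\it Proof}. It suffices to show that $\iota(m)\le cm+O(\log m)$ for $m\notin\cA\cup\cB$, with a fixed $c<1$. Put $i_0=\lfloor2\log_3m\rfloor$.

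{\it Integer roots.} Write $m=sr$, where $r$ collects the non-linear prime factors. If $(m,Q)>1$, then Lemmas \ref{nonlin} and \ref{clos} give
\begin{equation}\label{Qpart}
\iota(m)\le i_0+s\varphi(r)\le i_0+(1-1/|Q|)m.
\end{equation}
Otherwise we use Proposition \ref{red}. Type I is covered by Corollary \ref{typeI} and Lemma \ref{double}. For type II we have $p>\sqrt m$. This type is covered by Lemma \ref{dep} if the roots are dependent, and by Lemma \ref{near} if they are not.

{\it Irrational roots, with $(w_0,w_1)=(0,1)$.} Now $ab=-1$. For $(m',Q)=1$ we have $m'\mid w_j$ iff $z(m')\mid j$. By Lemma \ref{lin} we have $z(s)=s$ for linear $s$. If $E\equiv6\pmod9$, $3\nmid Q$ and $k\ge2$, then $z(3^k)\mid3^{k-1}$ by (\ref{eta}).

Call $m'$ {\it maximal} if it is linear, or if $m'=sp^k$ with $s$ linear, $p\nmid EQ$, $z(p^k)=t(p^k)$ and $(s,t(p^k))=1$. We claim that all other $m'$ coprime to $Q$ satisfy $z(m')\le4m'/5$. Note that $t(p^k)$ is even and at most $(1+1/p)p^k$. If $m'$ has at least two prime factors not dividing $E$, then $z(m')/m'\le2\cdot\frac23\cdot\frac35$. In the remaining cases a factor of at least $2$ is lost, and $z(m')/m'\le\frac12\cdot\frac43$.

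Write $m=rm'$, where $r$ collects the prime factors dividing $Q$. Suppose first that $r>1$. If $m'$ is linear, then (\ref{Qpart}) holds with $s=m'$. In general, let $i$ be the least multiple of $z(m')$ with $i\ge i_0$, and put $h=\lcm(z(m'),\varphi(r))$. Then $(i,h)$ is a collision, and so
$$\iota(m)\le i_0+z(m')+\lcm(z(m'),\varphi(r)).$$
If $m'$ is not maximal, this is at most $i_0+rz(m')\le i_0+4m/5$. If $m'$ is maximal but not linear, then $z(m')$ is even and at most $4m'/3$. The bound is then at most $i_0+z(m')(r+1)/2\le i_0+8m/9$.

Now let $r=1$. Since $\iota(m)\le z(m)$, we may assume that $m$ is maximal. Linear $m$ are covered by Proposition \ref{red} and Corollary \ref{typeI}. So let $m=sp^k$ and $t=t(p^k)$, and note that $s$ is odd. All terms $w_{sj}$ are divisible by $s$. If $p$ exceeds a suitable constant $p_0$, then Lemma \ref{max} gives $\iota(m)\le0.95st\le0.96m$. If $p\le p_0$ and $(\frac Ep)=1$, then $\iota(m)\le z(m)\le(1-1/p_0)m$.

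There remains the case $p\le p_0$ and $(\frac Ep)=-1$. Here $\cO/p\cO$ is a field in which $\omega$ has even order, so part 1 of Lemma \ref{max} applies to every odd $h$. Factor $s=s_1s_2$ by applying Lemma \ref{clos} to the modulus $s$ with $g=1$. As $(s_2,t)=1$, there is a collision $(i,s_1)$ modulo $m$ with $i<s_2t$. If $s_1>1$, then $3\le s_1\le m/3$ and
$$\iota(m)\le s_1+\frac{4m}{3s_1}\le\frac{4m}9+4.$$
If $s_1=1$, then $s$ is coprime to $\lambda-1$. Also $p\nmid1-P-Q$, this number being the norm of $\omega-1$. Let $S$ be the set of prime factors of $m$, for which there are only finitely many possibilities. By Lemmas \ref{lin} and \ref{max} every $h\equiv1\pmod L$ is a gap modulo $m$, and Lemma \ref{padic} completes the proof.\qed

\section{The proofs of the theorems}
{\it Proof of Theorem} \ref{T3}. Take $\varepsilon$ as in Proposition \ref{close}. If $[n,(1+\varepsilon)n]$ meets $\cA$, then $m=D(n)\le(1+\varepsilon)n$, and so $\iota(m)\ge(1-\varepsilon)m$. For large $n$ it follows that $m\in\cA\cup\cB$, and Lemma \ref{reg} gives (\ref{F}). This applies in particular to the $n$ with $2^e/(1+\varepsilon)\le n\le2^e$.

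If $q^2\mid m_0\in\cA$ with $q$ an odd prime, then $\cA$ contains all numbers $2^uq^vm_0$. Since $\log q/\log2$ is irrational, the ratio of consecutive such numbers tends to $1$.\qed\\

\noindent{\it Proof of Corollary} \ref{simple}. We have just seen that $D(n)/n\to1$. On $\cB$, however, $\rho(m)/m=1-1/p$ stays away from $1$.\qed\\

\noindent{\it Proof of Theorem} \ref{T2}. Let $E=0$. The numbers $(\lambda^{2^j}+1)/2$, $j\ge1$, are odd, exceed $1$ and are pairwise coprime. So one of them has a prime factor $q\nmid A$. Then $2^{j+1}q^2\in\cA$, and Theorem \ref{T3} applies. It also applies if $\beta=-1$ and there is an odd linear prime $q$, since then $\lambda\equiv-1\pmod q$ and $2q^2\in\cA$.

In the remaining cases let $m=D(n)$. By Corollary \ref{half} we may assume that $\iota(m)\ge(m+3)/2$. Write $m=r_0m'$, where $r_0$ collects the prime factors dividing $Q$, and suppose that $r_0>1$. From the index $i_0=\lfloor2\log_3m\rfloor$ on, $w$ is constant modulo $r_0$, except that it has period $2$ if $\beta=-1$.

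Let $r$ be the non-linear part of $m'$. If $\beta\ne-1$, then Lemma \ref{clos} with $g=\varphi(r)$ gives $\iota(m)\le i_0+m'$. If $\beta=-1$, then $m'/r$ is a power of $2$, and $\lcm(2,\varphi(r),m'/r)\le\max(2,m')$ is a period modulo $m$ from $i_0$ on. In either case $\iota(m)\le i_0+\max(2,m/3)$, which is less than $m/2$ for $m>2048$.

So $(m,Q)=1$ if $n>2048$, and Proposition \ref{red} applies. By Corollary \ref{typeI} and Lemma \ref{dep} only finitely many values $m$ are of type I or II. Hence $m\in\cA\cup\cB$ for large $n$.\qed\\

\noindent{\tt Remark}. Every $m\in\cA$ is a value, since $D(m)=m$. The first step of this proof thus shows that for $E=0$ infinitely many primes divide a value of $D$.\\

\noindent{\it Proof of Theorem} \ref{T1}. Here $\beta=-1$ and $Q=\alpha$. The odd linear primes are those dividing $\alpha+1$ but not $a$. For even $h$ we have
\begin{equation}\label{even}
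w_{i+h}-w_i=a\alpha^i(\alpha^h-1)/(\alpha+1).
\end{equation}

We first determine the permuting primes $p\ge5$. By (\ref{even}) such a prime does not divide $a$, hence it does not divide $\alpha+1$, and $\alpha^2$ generates the squares modulo $p$. Suppose that $p\nmid b$. The conic $a\alpha y^2-ax^2=2b$ has $p-(\frac\alpha p)$ points over $\mathbb F_p$. This number exceeds $4$, since $(\frac\alpha p)=-1$ if $p=5$. So there is a point with $xy\ne0$. It yields a congruence $w_{2i}\equiv w_{2j+1}\pmod p$, which is impossible. Thus $p\mid b$, and $w_j\equiv w_0\alpha^j\pmod p$. It follows that the permuting primes $p\ge5$ are the primes dividing $b$ but not $a$ that have $\alpha$ as a primitive root. By (\ref{even}), such a $p$ has $p^k\in\cB$ iff $\alpha$ is a primitive root modulo $p^k$.

In particular there are only finitely many permuting primes. Since $\lambda\equiv-1$ modulo every linear prime, $\cA$ consists of $1$ and the even linear numbers. Part 2 now follows from Corollary \ref{simple}.

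In part 1 the only linear prime is $2$. The prime $3$ is permuting iff $3\nmid\alpha(w_1-w_0)$. In that case (\ref{even}) shows that, for $k\ge2$, we have $3^k\in\cB$ iff $9\nmid a(\alpha-1)$. So the claim is that (\ref{F}) holds for every $n>2048$.

Let $2^{e-1}<n\le2^e$ with $e\ge12$, and suppose that $m=D(n)\notin\cA\cup\cB$. The proof of Theorem \ref{T2} shows that $m$ is of type I or II. As there is no odd linear prime, $m=p<2^e$ is an exceptional prime. We have $p\nmid a$ by (\ref{even}), and so $p\nmid\alpha+1$. Also $p\nmid b$, since otherwise $\iota(p)=\ord_p(\alpha)$ and $p$ is not exceptional. Part 1 of Lemma \ref{dep} with $H=2^{e-3}$ now gives
$$2^{2e-6}\le(p+1)\sqrt p<2^{3e/2}.$$
This contradicts $e\ge12$.\qed

\section{Appendix}
\subsection{The permuting primes}
Masuda and Zieve \cite[Theorem 1.3]{MaZ} proved that if $x^u+cx^v$ permutes $\mathbb F_p$, with $u>v>0$ and $c\in\mathbb F_p^*$, then $\gcd(u-v,p-1)>\sqrt p-1$.\\

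\noindent{\it Proof of Proposition} \ref{rare}. If $E=0$, there are only finitely many non-linear primes. For other dependent roots use part 2 of Lemma \ref{dep}.

Let the roots be independent and let $p$ be a large permuting prime. By Lemma \ref{max} we have $z(p)<p-1$. No term is divisible by $p$, since a zero would recur after $z(p)$ steps. Write $\alpha\equiv g^u$ and $\beta\equiv g^v$, with $g$ a primitive root and $u,v\ge1$. Then $ax^u+bx^v$ permutes $\mathbb F_p$. Hence $(p-1)/z(p)=\gcd(u-v,p-1)>\sqrt p-1$, that is, $z(p)<\sqrt p+1$. If $w_0=0$, then a term is divisible by $p$, and so no large prime is permuting.\qed

\subsection{What remains open}
Our results say nothing about general initial values when the roots are irrational or $Q=-1$. For independent roots and sparse $\cA$, Theorem \ref{T3} covers only a positive proportion of all $n$. To cover the other $n$ in the same way one would need $\iota(p)\le(p+1)/2$ for the large non-permuting primes, whereas Lemma \ref{count} does not get below $0.9p$. Finally, for independent integer roots and $w_0\ne0$ we do not know whether the set of permuting primes is always finite. By the proof above, this is a question about permutation binomials in the range not covered by \cite{MaZ}.

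\begin{thebibliography}{99}
\bibitem{ABM} L.K. Arnold, S.J. Benkoski and B.J. McCabe, The discriminator (a simple application of Bertrand's postulate), {\it Amer. Math. Monthly} {\bf 92} (1985), 275--277.
\bibitem{Bu} R.T. Bumby, A distribution property for linear recurrence of the second order, {\it Proc. Amer. Math. Soc.} {\bf 50} (1975), 101--106.
\bibitem{CM} A. Ciolan and P. Moree, Browkin's discriminator conjecture, {\it Colloq. Math.} {\bf 156} (2019), 25--56.
\bibitem{dC} A.A. de Clercq, F. Luca, L. Martirosyan, M. Matthis, P. Moree, M.A. Stoumen and M. Wei\ss, Binary recurrences for which powers of two are discriminating moduli, {\it J. Integer Seq.} {\bf 23} (2020), Article 20.11.3.
\bibitem{FLM} B. Faye, F. Luca and P. Moree, On the discriminator of Lucas sequences, {\it Ann. Math. Qu\'e.} {\bf 43} (2019), 51--71.
\bibitem{FeLM} M. Ferrari, F. Luca and P. Moree, On the discriminator of Lucas sequences. II, arXiv:2309.12843.
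\bibitem{HS} S. Haque and J. Shallit, A class of exponential sequences with shift-invariant discriminators, {\it Fibonacci Quart.} {\bf 57} (2019), 3--9.
\bibitem{LN} R. Lidl and H. Niederreiter, {\it Finite fields}, second edition, Cambridge University Press, Cambridge, 1997.
\bibitem{MaZ} A.M. Masuda and M.E. Zieve, Permutation binomials over finite fields, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 4169--4180.
\bibitem{MZ} P. Moree and A. Zumalac\'arregui, Salajan's conjecture on discriminating terms in an exponential sequence, {\it J. Number Theory} {\bf 160} (2016), 646--665.
\end{thebibliography}
\end{document}
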